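\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\CK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}

\title{Relaxation of two-phase Hadamard materials\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the quasiconvex envelope of the geometrically nonlinear Hadamard
energy $\frac\mu2|F|^2+h(\det F)$ with a double-well potential $h$ in three
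space dimensions. The shear modulus $\mu$ is assumed to be small compared with
the stiffness of the wells. The transformation strain and the applied
deformation are arbitrary. The envelope is given by one ordinary differential
equation, it coincides with the rank-one convex envelope, and it determines the
entire elastic binodal. The lower bound comes from a maximum principle for
minimizing sequences, applied to a moving comparison material. As a
consequence, coated spheres remain global minimizers at finite strain, but only
when the expanded phase is inside.
\end{abstract}

\section{Introduction}
The equilibrium response of a phase-transforming solid in a hard device is
governed by the quasiconvex envelope $QW$ of its energy density. The boundary
of the region $\{QW<W\}$, called the elastic \emph{binodal}, plays for solids
the role that the Maxwell construction plays for liquids. Neither object is
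easy to find. Laminates bound $QW$ from above, but one must then exclude every
other microstructure.

The simplest frame indifferent model of a solid with two phases of different
density is the Hadamard material
\begin{equation}\label{W}
 W(F)=\frac\mu2|F|^2+h(\det F),
\end{equation}
where $h$ has two wells. Grabovsky and Truskinovsky \cite{GT} studied its
geometrically linear analog. There the envelope is given by a common tangent
construction, simple laminates are always optimal, and global minimizers are
abundant. In particular, a coated sphere is optimal whichever phase forms the
core, a degeneracy that they call morphological hysteresis.

Much less is known about \eqref{W} itself. For $\mu=0$ the envelope is
$h^{**}(\det F)$ \cite{Dac}. For sufficiently large $\mu$ it was found in
\cite{GT19}, where simple laminates suffice; see also \cite{GTrig}. The
opposite regime of small $\mu>0$, which is that of gels and other nearly
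incompressible solids, was investigated in two dimensions in \cite{GTliq}.
There simple laminates cease to be optimal, and two-sided bounds on the binodal
were obtained. To our knowledge, neither the envelope nor the binodal has been
determined in this regime in three dimensions.

In this paper we determine both, at every $F$ and for any ratio of the
densities of the phases (Theorem~\ref{th:main}). The optimal microstructure has
a core of the expanded phase, coated by the dense phase in up to three stages:
spherical, cylindrical and planar. The first two stages are laminates of
infinite rank. Such constructions go back to Hashin's coated spheres
\cite{Hashin} and Ball's radial solutions \cite{Ball}, and iterated laminates
were used to model cavitation under general loading in \cite{LNI}. Our
contribution is the proof that no microstructure does better.

The lower bound is obtained by replacing the expanded phase with a comparison
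material $q_t$, which is a quadratic form plus a null-Lagrangian. It represents
a partially coated core, and it changes as the coating proceeds. We show that
the relaxed energy of the mixture of this material with the dense phase is
monotone in $t$. The derivative $\partial_tq_t$ has no sign. However, a maximum
principle confines optimal fields to an explicit convex set, and on that set
$\partial_tq_t\ge0$.

The maximum principle is proved with an obstacle problem. This device is
borrowed from harmonic analysis, where Ouyang, Spector and Stockdale \cite{OSS}
used an obstacle decomposition to bound Riesz transforms. The convex set is
built from the nuclear norm balls familiar from the work of Kohn and Strang
\cite{KS}. Sharp inequalities beyond polyconvexity have also been obtained
recently for planar maps, in connection with the Beurling--Ahlfors transform
\cite{Aetal}; we do not use them.

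In Section~\ref{sec:relax} we state the formula for $QW$ and construct the
optimal laminates. The maximum principle, which does not depend on the
particular energy, is proved in Section~\ref{sec:max}. It yields the lower
bound in Section~\ref{sec:lower}. Global minimizers are discussed in
Section~\ref{sec:glob}, and Section~\ref{sec:conc} contains our conclusions.
The elementary inequalities needed in Section~\ref{sec:lower} are verified in
Appendices~\ref{app:par} and~\ref{app:ineq}.

\section{The relaxed energy}\label{sec:relax}
Let $h=\min\{h_1,h_2\}$ and $W_i(F)=\frac\mu2|F|^2+h_i(\det F)$ for
$3\times3$ matrices $F$. All energies equal $+\infty$ when $\det F\le0$. We
assume that
\begin{itemize}
\item[(H1)] $h_1,h_2\in C^3(0,\infty)$, $h_1(0+)=+\infty$, $h_1'>h_2'$, and
$h_1(J_0)=h_2(J_0)$ for some $J_0>0$;
\item[(H2)] $h_i''(s)\ge K\mu s^{-4/3}$ for all $s>0$ and $i=1,2$.
\end{itemize}
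Here $K$ is a large absolute constant. Phase 1 is the dense phase. An example
is $h_1(s)=s^2+2/s$, $h_2(s)=h_1(s/s_0)+\text{const}$, with any $s_0>1$ and
$\mu$ small. By definition,
\[
 QW(F)=\inf_{\phi\in W_0^{1,\infty}((0,1)^3;\mathbb R^3)}
 \int_{(0,1)^3}W(F+\nabla\phi)\,dx ,
\]
and the rank-one convex envelope $RW(F)$ is the infimum of the energies of
finite rank laminates with average $F$. Such laminates are realized by maps
whose gradients stay arbitrarily close to their support
\cite[Lemma~3.2]{MS}, so $QW\le RW$.

By isotropy and frame indifference we may take
$F=\diag(\lambda_1,\lambda_2,\lambda_3)$ with
$\lambda_1\ge\lambda_2\ge\lambda_3>0$. The applied deformation enters the
construction through the function
\begin{equation}\label{a}
 a(J)=\max\{\lambda_1\lambda_2,\ (\lambda_1J)^{1/2},\ J^{2/3}\},
 \qquad 0\le Ja'/a\le\tfrac23 ,
\end{equation}
which will be the area stretch of the layers. Let
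\begin{equation}\label{Gamma}
 \Gamma(J)=\min_{d>0}\Big\{h_1(d)+\frac{\mu(J-d)^2}{2a(J)^2}
 +h_2'(J)(J-d)\Big\}-h_2(J).
\end{equation}
By (H1) the minimizer $d$ lies in $(0,J)$. We have
$(h_1-h_2)(d)<\Gamma(J)<(h_1-h_2)(J)$, and \eqref{a} gives
$\Gamma'\ge(J-d)h_2''(J)>0$. If $\Gamma$ were negative everywhere, we would
have $d<J_0$ and $\Gamma'\ge K\mu(J-J_0)J^{-4/3}$, which is not integrable at
infinity. Hence $\Gamma$ has a unique zero $J_+$, and $J_+>J_0$.

Starting at $J_+$ from the minimizer in \eqref{Gamma}, we solve
\begin{equation}\label{ODE}
 d'(J)=-\frac{\mu\,(J-d)}{\mu+a^2h_1''(d)}\,\frac{a'}{a}
\end{equation}
towards smaller $J$. Since $d'\le0$ while $d<J$, we reach a first point
$J_->0$ with $d(J_-)=J_-$. On $[J_-,J_+]$ we define
\begin{equation}\label{Theta}
 \Theta(J)=h_1(d)+h_1'(d)(J-d)-\frac{\mu(J-d)^2}{2a^2},\qquad d=d(J).
\end{equation}
Equation \eqref{ODE} gives
\begin{equation}\label{dTheta}
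 \Theta'=h_1'(d)-\frac{\mu(J-d)}{a^2},\qquad
 \Theta''=-\frac{\mu}{a^2}\Big(1-(J-d)\frac{a'}a\Big)<0 .
\end{equation}
Thus $\Theta$ is a concave curve tangent to $h_1$ at $J_-$ and to $h_2$ at
$J_+$. In particular, $J_-<J_0<J_+$ and $\Theta<h$ on $(J_-,J_+)$. The
quantities $J_\pm$ and $\Theta$ depend on $F$ only through $\lambda_1$ and
$\lambda_2$.

\begin{theorem}\label{th:main}
There is an absolute constant $K$ such that, if $\mu>0$ and {\rm(H1)},
{\rm(H2)} hold, then for every $F$ with $\det F>0$
\begin{equation}\label{QW}
 QW(F)=RW(F)=\frac\mu2|F|^2+
 \begin{cases}
 h_1(\det F),&\det F\le J_-,\\
 \Theta(\det F),&J_-<\det F<J_+,\\
 h_2(\det F),&\det F\ge J_+ .
 \end{cases}
\end{equation}
In particular, $QW(F)<W(F)$ if and only if
$J_-(\lambda_1,\lambda_2)<\det F<J_+(\lambda_1,\lambda_2)$.
\end{theorem}

\begin{remark}
Suppose that $h_i(d_i)=h_i'(d_i)=0$ and let $\mu\to0$. Then $d(J)-d_1$ and
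$J_+-d_2$ are $O(\mu)$, so that $\Theta(J_\pm)=O(\mu^2)$. Integrating
\eqref{dTheta}, we obtain for $d_1<\det F<d_2$
\[
 QW(F)=\frac\mu2\Big(|F|^2+(\det F-d_1)\int_{\det F}^{d_2}
 \frac{dJ}{\max\{\lambda_1^2\lambda_2^2,\ \lambda_1J,\ J^{4/3}\}}\Big)+o(\mu).
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Dividing by $\mu$, we assume from now on that $\mu=1$.

\emph{Step 1: it is enough to treat $J_-<\det F<J_+$.}
Suppose this case is known, and let $J=\det F\le J_-$. We lower $h_2$ by a
constant, which lowers $W$. As the constant grows from $0$ to $h_2(J)-h_1(J)$,
the hypotheses persist, $J_0$ decreases to $J$, and $J_-$ varies continuously
and ends below $J$. Hence there are constants for which $J_-<J<J_+$ and
$J-J_-$ is arbitrarily small. For these, $\Theta(J)$ is arbitrarily close to
$h_1(J)$. Therefore $QW(F)\ge W_1(F)\ge RW(F)$. If $J\ge J_+$, we lower $h_1$
by a constant slightly larger than $\Gamma(J)$. This places $J_+$ slightly
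above $J$ and gives $QW(F)\ge W_2(F)\ge RW(F)$.

\emph{Step 2: we may assume that $J_+\ge\lambda_1^3$.}
Define $t_+>\lambda_3$ by $\prod_i\max\{\lambda_i,t_+\}=J_+$, and let
$D=\diag(D_i)$ with $D_i=\max\{\lambda_i/t_+,1\}$. Then
\[
 W(A)=\widehat W(AD^{-1})+\hf\sum_i(1-D_i^{-2})|Ae_i|^2 ,
\]
where $\widehat W$ has the wells $\hat h_i(s)=h_i(s\det D)$. They satisfy (H1)
and (H2). For $\widehat F=FD^{-1}$ we have $\hat a(J/\det D)=a(J)/\det D$ when
$J\le J_+$. Hence $\widehat\Theta(J/\det D)=\Theta(J)$ and
$\hat J_+=t_+^3\ge\hat\lambda_1^3$. The last sum is convex, and the laminates
that Step~3 produces for $\widehat F$ alter only the columns with $D_i=1$. So
both bounds pass from $\widehat W$ to $W$.

\emph{Step 3: the upper bound.}
For $\lambda_2\le t\le t_+$ we put $x=\max\{\lambda_1,t\}$ and $J=xt^2$, so
that $a=xt$ and $J_-<J\le J_+$. We set
\[
 d=d(J),\quad p=h_1'(d),\quad \rho=\frac dJ,\quad\delta=1-\rho>0,\quad
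 \theta=\frac{a^2h_1''(d)}{1+a^2h_1''(d)},
\]
\[
 X_t=\diag(x,t,t),\quad Y_t=\diag(x,t,\rho t),\quad
 V=\hf|X_t|^2+\Theta(J),\quad P=\rho t+pa .
\]
Let $k=3$ in the \emph{spherical stage} $t>\lambda_1$, and $k=2$ in the
\emph{cylindrical stage} $t<\lambda_1$. By \eqref{Theta} and \eqref{dTheta},
\begin{equation}\label{V}
 \frac{dV}{dt}=kP,\qquad V-\delta tP=W_1(Y_t),\qquad V(t_+)=W_2(t_+I).
\end{equation}
We raise the $k$ equal entries of $X_t$ from $t$ to $t+\tau$, one at a time.
Each time we split off a layer of relative volume $\tau/(\delta t+\tau)$ in
which that entry equals $\rho t$. This gives
\[
 RW(X_t)\le\Big(1-\frac{k\tau}{\delta t}\Big)RW(X_{t+\tau})
 +\frac{k\tau}{\delta t}W_1(Y_t)+O(\tau^2).
\]
By \eqref{V}, the function $V$ satisfies the same relation with equality.
Iterating from $t_+$ and letting $\tau\to0$, we get $RW(X_t)\le V(t)$.

Finally, let $t=\lambda_2$. Since $d\le J_-<\det F$, the matrix $F$ lies on the
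rank-one segment $[Y_t,X_t]$. Therefore
\begin{equation}\label{upper}
 RW(F)\le V(\lambda_2)-(\lambda_2-\lambda_3)P(\lambda_2)
 =\hf|F|^2+\Theta(\det F).
\end{equation}
The equality holds because $\Theta''=-(\lambda_1\lambda_2)^{-2}$ for
$J<\lambda_1\lambda_2^2$, so that the right-hand side is affine in $\lambda_3$.

\emph{Step 4: the lower bound} is Theorem~\ref{th:lower} below.
\end{proof}

\begin{remark}
The energy of the optimal laminates involves $h$ only on $[d(J_+),J_-]$ and at
$J_+$. Hence \eqref{QW} remains valid if the barrier between the wells is
raised, that is, if $h$ is replaced by any continuous $\tilde h\ge h$ that
agrees with $h$ outside $(J_-,J_+)$.
\end{remark}

\section{Minimizing sequences}\label{sec:max}
In this section the energy is an arbitrary compactly supported negative
perturbation of a Dirichlet integrand. Let $c>0$, let $N$ be a positive
diagonal matrix, and let $\psi\ge0$ be a continuous function of a matrix with
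compact support. We consider
\[
 \CE(A)=\Big\langle\frac c2|AN|^2-\psi(A)\Big\rangle,
 \qquad A=F+\nabla\phi,\quad \phi\in H^1\text{ periodic},
\]
where $\av{\cdot}$ is the average over the period cell.

\begin{theorem}\label{th:max}
Let $\CK$ be a compact convex set that contains $F$ and all matrices
\begin{equation}\label{balls}
 A+R,\qquad\text{where }\ \psi(A)>0,\quad\operatorname{rank}R\le1,\quad
 \frac c2|RN|^2\le\psi(A).
\end{equation}
Then $\CE$ has a minimizing sequence $A_j$, bounded in $L^\infty$, such that
$\dist(A_j,\CK)\to0$ in measure.
\end{theorem}

\begin{proof}
After a linear change of the independent variable we may assume $N=I$. Fix an
invertible matrix $\Xi$ of operator norm one, and a number
$M>\max_{A\in\CK}\Xi\cdot A$. We claim that every admissible field satisfies
\begin{equation}\label{half}
 \frac c2\av{(\Xi\cdot A-M)_+^2}\le\CE(A)-\inf\CE .
\end{equation}

Let $f=\Xi\cdot A-M$ and $\mathcal L\varphi=\Xi^t\Xi\cdot\nabla^2\varphi$.
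Since $\av f<0$, the functional $\av{\hf|\Xi\nabla\varphi|^2-f\varphi}$ has a
minimizer among periodic $\varphi\ge0$. By the $H^2$ regularity of the obstacle
problem with data in $L^2$ \cite[Chapter~IV]{KiSt}, we have $\varphi\in H^2$ and
\[
 f+\mathcal L\varphi\le0\ \text{ a.e.},\qquad
 f+\mathcal L\varphi=0\ \text{ a.e. on }U=\{\varphi>0\}.
\]
Moreover, $\nabla^2\varphi=0$ a.e.\ outside $U$. In particular,
$\{f>0\}\subset U$ up to a null set.

The field $\tilde A=A+\Xi\nabla^2\varphi$ is admissible. It equals $A$ outside
$U$, and $\Xi\cdot\tilde A=M$ on $U$. As $\tilde A$ is a gradient, two
integrations by parts give
\[
 \av{\tilde A\cdot\Xi\nabla^2\varphi}
 =\av{(\Xi\cdot\tilde A-M)\Delta\varphi}=0 .
\]
Hence, by Plancherel's identity,
\[
 \av{|A|^2}-\av{|\tilde A|^2}=\av{|\Xi\nabla^2\varphi|^2}
 \ge\av{(\mathcal L\varphi)^2}=\av{f^2\mathbf 1_U}.
\]
Since $\psi\ge0$, we obtain
$\CE(A)-\CE(\tilde A)\ge\av{(\frac c2f^2-\psi(A))\mathbf 1_U}$. Wherever
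$\psi(A)>0$, assumption \eqref{balls} gives $f\le-\sqrt{2\psi(A)/c}$. So the
integrand is nonnegative, and it equals $\frac c2f^2$ where $f>0$. This proves
\eqref{half}.

Every neighborhood of $\CK$ contains a finite intersection of such half-spaces
$\{\Xi\cdot A\le M\}$. Therefore $\dist(A_j,\CK)\to0$ in $L^2$ along any
minimizing sequence. Lipschitz truncation by the maximal function \cite{Zhang}
then provides uniformly bounded admissible fields that agree with $A_j$ outside
sets of vanishing measure. They are $L^2$-close to $A_j$ and form the required
sequence.
\end{proof}

\section{The lower bound}\label{sec:lower}
We keep the notation of Step~3 and write $\dot f=t\,\partial f/\partial t$.
From \eqref{ODE}, (H2) and $a^2\ge J^{4/3}$ we have
\begin{equation}\label{flow}
 \dot\rho=-k\rho-(k-1)(1-\theta)\delta,\qquad
 a\dot p=-(k-1)\theta\delta t,\qquad 0<1-\theta\le\rho/K .
\end{equation}
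We fix a small absolute constant $\epsilon>0$, and then take $K$ large in terms
of $\epsilon$. Constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ are
absolute and do not depend on $\epsilon$ or $K$. We write
$s_\pm=\max\{\pm s,0\}$ for the quantities $n$, $r$, $\xi$ below.

The comparison energy depends on three functions $\beta$, $w$, $L$ of $t$. In
the spherical stage
\[
 \beta=\delta/2,\qquad w=1,\qquad L=0 .
\]
In the cylindrical stage let $\chi=\lambda_1/t$, and let $\rho_*,\delta_*$ be
the values of $\rho,\delta$ at $t=\lambda_1$. We call the range
$\log\chi\le\epsilon\delta_*$ the \emph{transition interval}. With $c=1-\beta$,
we continue the three functions to $t<\lambda_1$ by
\begin{equation}\label{par}
 \dot L=-1-(1-\theta)L,\qquad \dot w=-w+\frac{n_+}{c},\qquad n=cw+\dot L,
\end{equation}
and by $\dot\beta=\epsilon\rho_*$ on the transition interval, $\dot\beta=0$
beyond it. In both stages we set
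\[
 \alpha=2\beta-\delta,\quad \nu=L-c(w-1),\quad
 \beta_1=\frac{\beta+\nu}w,\quad\beta_2=\beta-\beta_1=1-\frac{1+L}w,\quad
 \nu_1=\nu+(w-\rho)\beta_2 .
\]
By Lemma~\ref{lem:par}, these five numbers are nonnegative, and
$N_1=wt/x\le1$. With $N=\diag(N_1,1,1)$ and $B=AN/t$ we define
\begin{align}
 q_t(A)&=\hf|A|^2+h_1(d)+p(\det A-d)-\hf(1-N_1^2)|Ae_1-xe_1|^2-t^2g(B),
 \label{q}\\
 g(B)&=\tfrac\beta2|B|^2+\beta_1\det B-\alpha\Tr B-\nu_1B_{11}
 -\nu(\cof B)_{11}+g_0 .\label{g}
\end{align}
The constant $g_0$ is fixed by $g(B_0)=\delta^2/2$, where $B_0=\diag(w,1,1)$
corresponds to $A=X_t$. Thus $q_t$ is the sum of $\frac c2|AN|^2$ and a
null-Lagrangian. Since $Dg(B_0)=\delta\diag(1-\beta_2,1,1)$, we have
\begin{equation}\label{jet}
 q_t(X_t)=V,\qquad Dq_t(X_t)=\diag(P_1,P,P),\qquad
 P_1=x+pt^2-\frac{\delta t^2(1+L)}x .
\end{equation}

Let $v_1\ge v_2\ge v_3$ be the singular values of $B$, and let
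\[
 u=u_t(A)=w+2-(v_1+v_2+v_3).
\]
The next two lemmas contain all that we need to know about $q_t$. They are
proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:gap}
Let $\det A>0$. If $u\ge0$, then $q_t(A)-W_1(A)\le\frac c2t^2u^2$, with strict
inequality when $u=0$. If $u<0$ and $t\ge\lambda_1$, then $q_t(A)<W_1(A)$.
\end{lemma}

We put $\psi_t=\max\{q_t-W_1,0\}$ on $\{u\ge0\}$, and $\psi_t=0$ elsewhere. By
Lemma~\ref{lem:gap} and (H1), the function $\psi_t(A)$ is continuous in
$(t,A)$, and its support is a compact subset of $\{u>0,\ \det A>0\}$.

\begin{lemma}\label{lem:K}
Suppose that $t$ is not an endpoint of the transition interval. Then there is a
set $\CK_t$, satisfying the assumptions of Theorem~\ref{th:max} with
$\psi=\psi_t$, on which $\partial_tq_t\ge0$.
\end{lemma}

\begin{theorem}\label{th:lower}
The function
\[
 E(t)=\inf\big\{\av{(q_t-\psi_t)(F+\nabla\phi)}:\ \phi
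 \text{ Lipschitz and periodic}\big\}
\]
is nondecreasing on $[\lambda_2,t_+]$, and
\[
 QW(F)\ge E(t_+)\ge E(\lambda_2)\ge\hf|F|^2+\Theta(\det F).
\]
\end{theorem}

\begin{proof}
The null-Lagrangian part of $q_t$ averages to its value at $F$. Up to this
constant, $E(t)$ is the infimum considered in Section~\ref{sec:max}. In
particular, $E$ is continuous.

Let $s<t$ be close to $t$. On the support of $\psi_t$ we have $u_s>0$, and
hence $q_s-\psi_s\le W_1=q_t-\psi_t$. Elsewhere $q_s-\psi_s\le q_s$ and
$\psi_t=0$. So everywhere
\[
 q_s-\psi_s\le q_t-\psi_t+\max\{q_s-q_t,0\}.
\]
We average this inequality along the minimizing sequence for $E(t)$ given by
Theorem~\ref{th:max}. By Lemma~\ref{lem:K},
\[
 E(s)\le E(t)+\max_{\CK_t}\max\{q_s-q_t,0\}=E(t)+o(t-s).
\]
Thus the lower left Dini derivative of $E$ is nonnegative at all but finitely
many points, and $E$ is nondecreasing.

At $t=t_+$, the function $W_2-q_t$ equals $\frac\beta2|A|^2+h_2(\det A)$ plus
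an affine function of $\det A$. By \eqref{jet} and the tangency of $\Theta$ to
$h_2$, it vanishes at $t_+I$ together with its gradient. Now
$|A|^2\ge3(\det A)^{2/3}$, with equality for multiples of $I$, and
$\frac{3\beta}2s^{2/3}+h_2(s)$ is convex by (H2). Hence $q_{t_+}\le W_2$. The
last assertion of Lemma~\ref{lem:gap} then gives
$q_{t_+}-\psi_{t_+}=\min\{W_1,q_{t_+}\}\le W$. Therefore $QW(F)\ge E(t_+)$.

Finally, since $\Tr B\le v_1+v_2+v_3$, Lemma~\ref{lem:gap} shows that
\[
 q_t(A)-\psi_t(A)\ge q_t(A)-\frac c2\big((w+2)t-\Tr(AN)\big)^2 .
\]
The right-hand side is quasiconvex, because the quadratic form
$|AN|^2-(\Tr AN)^2$ is nonnegative on rank-one matrices. For $t=\lambda_2$ we
have $F=X_t-(\lambda_2-\lambda_3)e_3\otimes e_3$. By \eqref{jet}, the value of
the right-hand side at $F$ is $V-(\lambda_2-\lambda_3)P$. This is the value in
\eqref{upper}.
\end{proof}

\section{Global minimizers}\label{sec:glob}
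We can now tell which of the two coated sphere morphologies of \cite{GT}
survives at finite strain.

\begin{corollary}\label{cor}
Let the assumptions of Theorem~\ref{th:main} hold.
\begin{itemize}
\item[(i)] Let $F=\lambda I$ with $J_-<\lambda^3<J_+$. Then in every bounded
Lipschitz domain the energy has infinitely many Lipschitz global minimizers
with boundary values $\lambda\mathbf x$. They consist of coated spheres with
phase~2 in the core.
\item[(ii)] Suppose that a global minimizer is $C^1$ on either side of a smooth
phase boundary, with limiting gradients $A_1,A_2$ and
$0<\det A_1<J_0<\det A_2$. Then $A_1$ is not a multiple of a rotation. In
particular, a coated sphere with a homogeneous core of phase~1 is never a
global minimizer.
\end{itemize}
\end{corollary}

\begin{proof}
(i) In the unit ball let $\mathbf y=t(R)\mathbf x$, $R=|\mathbf x|$, where
$t(1)=\lambda$ and $R\,dt/dR=-\delta t$. The value $t_+$ is reached at some
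$R_0>0$, and we put $t=t_+$ for $R<R_0$. In the shell $\nabla\mathbf y$ has the
singular values of $Y_t$, and \eqref{V} gives $d(R^3V)/dR=3R^2W_1(Y_t)$. So the
mean energy is at most $V(\lambda)=QW(\lambda I)$. Any filling of the domain,
up to a null set, by scaled copies of this ball is a global minimizer.

(ii) The traces of a minimizer satisfy $QW(A_i)=W(A_i)$, the continuity of
tractions and the Maxwell relation \cite[Sections 2 and 3]{GT}. Suppose that
$A_1=sI$. The continuity of tractions forces the jump of the gradient to be
purely normal. So $A_2$ has singular values $(s',s,s)$ with $s'>s$. The two
jump conditions then say that the right-hand side of \eqref{Gamma} vanishes at
$J=s's^2$ when $a(J)$ is replaced by $s^2$. But for $F=A_2$ we have
$a(J)=s's>s^2$. Hence $\Gamma(J)<0$, so that $J_0<J<J_+$ and $QW(A_2)<W(A_2)$.
This is a contradiction.
\end{proof}

\section{Conclusions}\label{sec:conc}
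We have found the relaxed energy and the binodal of a three-dimensional,
geometrically nonlinear, two-phase Hadamard material of small rigidity. The
common tangent of the geometrically linear theory is replaced by the curve
$\Theta$, which depends on the two largest principal stretches. Under
hydrostatic loading the multiplicity of global minimizers persists. The
symmetry between core and coating, on which the morphological hysteresis of
\cite{GT} rests, does not.

We have not tried to compute the constant $K$. Values of $\mu$ between our
range and that of \cite{GT19} are not covered. The restriction enters only
through pointwise inequalities, and Theorem~\ref{th:max} is free of it.

\appendix
\section{The parameters of the comparison energy}\label{app:par}
\begin{lemma}\label{lem:par}
In the cylindrical stage the following hold.
\begin{itemize}
\item[(a)] $1\le w\le\chi$, $\ \alpha,\nu,\beta_2\ge0$, $\ \dot\nu\le0$, and
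$\delta_*/4\le\beta\le\min\{\hf,\,1-\rho/w\}$.
\item[(b)] If $\chi\le1/c$, then $w=\chi$ and $n<0$. This range contains the
transition interval, on which $w-1=O(\epsilon\delta)$ and
$n=-\delta(\hf+O(\epsilon))$.
\item[(c)] If $\chi\ge1/c$, then $w\beta_1\le w-1$ and
$\beta_2\ge\frac25(w-1)\beta_1$.
\item[(d)] Beyond the transition interval,
$n\ge\theta\delta\min\{\frac{w-2}2,\frac{w-2}4\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow the solution as $\chi$ increases, noting that $d/d\log\chi$ is minus
the dot. Let $c_*=(1+\rho_*)/2$. Across the transition interval $c$ grows from
$c_*$ to $c_*+\epsilon^2\rho_*\delta_*$, so
$\delta_*/4\le\beta\le\delta_*/2$. From $-\dot w=\min\{w,-\dot L/c\}$ and
\eqref{flow} we get
\[
 1\le-\dot w\le w\le\chi,\qquad \log\chi\le L\le w-1,\qquad
 \rho_*\chi^2\le\rho\le\rho_*\chi^{2+\delta_*/K}.
\]
In particular, $\beta_2\ge0$. If $w\le3$, then $\chi$ is bounded and
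$1-\theta=O(\rho_*/K)$.

As long as $cw\le1$ we have $n<0$, and therefore $w=\chi$. On the transition
interval $\chi-1=O(\epsilon\delta_*)$ and $\delta=\delta_*(1+O(\epsilon))$.
This gives (b). Next,
\begin{equation}\label{nudot}
 \dot\nu=-n_-+\dot\beta(w-1)\le0,\qquad
 \dot\alpha\le2\epsilon\rho_*-2\rho\le0 ,
\end{equation}
so $\nu,\alpha\ge0$. To finish (a) we need $\rho\le cw$. This is obvious when
$cw\ge1$. Otherwise $\rho/w\le(\rho_*/c)(1+O(\delta_*^2/K))\le c$, because
$\rho_*=c_*^2-\delta_*^2/4\le c^2(1-\delta_*^2/4)$.

Suppose that $\chi\ge1/c$ and $n<0$. Then $0\le cw-1<(1-\theta)(w-1)$. This
forces $w-1=O(\delta_*)$ and $w\le3$. Using also $-\dot w\ge1$, we find
\begin{equation}\label{short}
 n_-,\quad w-1/c,\quad\chi-1/c\ =\ O(\rho_*\delta_*/K).
\end{equation}

(c) Let $b=w\beta_1=\beta+\nu=1+L-cw$. Then $b\le L\le w-1$. We must also show
that $\beta w\ge b(1+\frac25(w-1))$. At $\chi=1/c$ we have
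$w-1=\beta w=\beta/c=:e_0\in[\delta_*/4,1]$ and
$b=L=\log(1+e_0)+O(\delta_*^2/K)$. By \eqref{nudot} and \eqref{short}, $b$
changes afterwards only by $O(\delta_*^2/K^2)$. Since
\[
 \log(1+e_0)\le\frac{e_0}{\sqrt{1+e_0}}\le\frac{e_0}{1+0.41e_0},
\]
we have $b\le e_0/(1+\frac25e_0)\le2\beta$ for all $\chi\ge1/c$. For any such
$b$, the expression $\beta w-b(1+\frac25(w-1))$ is nonnegative at $w=1+e_0$ and
increases with $w$.

(d) We have $n\ge\frac{w-2}2+w(\frac{\rho_*}2-(1-\theta))$. The last bracket is
nonnegative if $w\le3$, and $w(1-\theta)\le\frac{w-2}4$ if $w\ge3$. This
settles the case $w\ge2$. If $w<2$, we may assume $n<0$. By (b) and
\eqref{short}, $\rho=\rho_*w^2+O(\rho_*\delta_*/K)$. Hence
\begin{align*}
 n-\theta\delta\,\frac{w-2}2
 &=cw-1+(1-\rho_*w^2)\Big(1-\frac w2\Big)+O(\rho_*\delta_*/K)\\
 &=w\Big(c-c_*+\frac{\rho_*}2(w-1)^2\Big)+O(\rho_*\delta_*/K).
\end{align*}
This is positive because $c-c_*=\epsilon^2\rho_*\delta_*$.
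\end{proof}

\section{Pointwise inequalities}\label{app:ineq}
We will use the following \emph{reduction to diagonal matrices}. If $B$ has
singular values $v_i$, then a nonnegative linear combination of $\Tr B$,
$B_{11}$, $(\cof B)_{11}$ and $\det B$ does not exceed its value at $\diag(y)$
for some permutation $y$ of $v$. Indeed, write $B=O\diag(v)\tilde O^t$ with
$O,\tilde O$ orthogonal. Then $\Tr B\le\sum v_i$, $\det B\le v_1v_2v_3$, and
\[
 B_{11}=\sum_i v_iO_{1i}\tilde O_{1i},\qquad
 (\cof B)_{11}=\pm\sum_i\Big(\prod_{j\ne i}v_j\Big)O_{1i}\tilde O_{1i},\qquad
 \sum_i|O_{1i}\tilde O_{1i}|\le1 .
\]
For $B=\diag(y)$ we write
\begin{gather*}
 y=(w+\xi,\,1+\eta_2,\,1+\eta_3),\qquad\omega=\eta_2\eta_3,\qquad\Pi=y_2y_3,\\
 u=-(\xi+\eta_2+\eta_3),\qquad\sigma=\delta-u,\qquad r=y_1\Pi/w-\rho .
\end{gather*}

\subsection{The derivative of the comparison energy}
Define $\Phi$ by $\dot q_t(A)=-t^2\Phi(B)$, the derivative being taken at fixed
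$A$. We first show that
\begin{equation}\label{Phijet}
 \Phi(B_0)=0,\qquad D\Phi(B_0)=kcI .
\end{equation}
We differentiate \eqref{jet}. The first equality follows from $\dot V=ktP$. By
\eqref{flow}, $\dot P=(k-1)(pa-t)$, while the corresponding entry of
$D^2q_t[\dot X_t]$ is $ct+(k-1)(pa-\beta t)$. Their difference is $-kct$. In
the cylindrical stage \eqref{flow} and \eqref{par} also give
$\dot P_1=2pt^2-2t^2(1+L)/x$, while the first entry of $D^2q_t[\dot X_t]$ is
$2pt^2-2t\beta_1N_1$. Their difference is $-2ctN_1$, since $w\beta_1=1+L-cw$.
This proves \eqref{Phijet}.

In the spherical stage $q_t$ is a combination of $|A|^2$, $\det A$ and $1$.
Hence $\Phi=\frac12\dot\beta(|B|^2-3)+(3c-\dot\beta)(\det B-1)$, where
$\dot\beta=\frac32\rho+(1-\theta)\delta$. This is a positive multiple of
\begin{equation}\label{Phis}
 \hf(1-\kappa)(|B|^2-3)+\det B-1,\qquad
 \kappa=\delta\,\frac{3-4(1-\theta)}{3-2(1-\theta)\delta}
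 \in[\tfrac56\delta,1].
\end{equation}

In the cylindrical stage the nonlinear part of $q_t$ is
\[
 \frac c2|AN|^2+\Big(p-\frac{\beta+\nu}x\Big)\det A+\nu(\cof A)_{11}.
\]
We differentiate it using \eqref{flow}, \eqref{nudot} and
$\dot N_1/N_1=n_+/(cw)$, and we recover the linear part from \eqref{Phijet}.
With $\gamma=(\theta\delta-n_-)/w$ we obtain
\begin{multline}\label{Phic}
 \Phi=\hf\dot\beta|B|^2+(\gamma+\dot\beta)\det B-\dot\nu(\cof B)_{11}
 +(2c-\theta\delta-2\dot\beta)\Tr B\\
 +\big(\gamma(w-1)-\dot\nu\big)B_{11}-\frac{n_+}w|Be_1-we_1|^2+\text{const}.
\end{multline}
By Lemma~\ref{lem:par}(b),(d),
\begin{equation}\label{gam}
 \begin{aligned}
 &\gamma=\delta(\hf+O(\epsilon))&&\text{on the transition interval},\\
 &\gamma\ge\hf\theta\delta&&\text{beyond it, if }n<0 .
 \end{aligned}
\end{equation}
Also $2c\ge1+\rho_*$. Hence the first five terms in \eqref{Phic} have
nonnegative coefficients. On diagonal matrices,
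\begin{equation}\label{Phid}
 \Phi=-2cu+\theta\delta\omega+\gamma\xi(\eta_2+\eta_3+\omega)
 +\dot\beta(\hf u^2+\xi\omega)-\frac{n_+}w\xi^2 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:gap}}
Let $H(r)=t^{-2}\big(h_1(d+Jr)-h_1(d)-pJr\big)\ge0$. By (H2) and
$a^2\ge J^{4/3}$, we have $H(r)\ge Kr^2/2$ for $r\le\delta$. By \eqref{q} and
the reduction to diagonal matrices,
\begin{equation}\label{red}
 t^{-2}(W_1-q_t)(A)+\frac c2u^2\ge G(y):=g(\diag y)+H(r)+\frac c2u^2
\end{equation}
for some permutation $y$ of $v$. Expanding \eqref{g}, we find
\begin{equation}\label{G}
 G=\hf\sigma^2+\beta_1\xi\omega+\beta_2\xi(\xi-\sigma)+H(r).
\end{equation}
In both stages $\beta=\beta_1+\beta_2\le\min\{\hf,1-\rho/w\}$. We also note the
identity
\[
 m:=\sigma-r=\xi(1-\Pi/w)-\omega .
\]
When $\xi<0$ we write $\zeta=-\xi/w\in(0,1)$. There are four cases.

\emph{Case 1: $\xi\ge0$.} We substitute $\omega=\Pi-\rho-(\sigma-\xi)$ and
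$\Pi-\rho=(wr-\rho\xi)/y_1$ in \eqref{G}. This gives
\begin{align}
 G&=\hf\sigma^2-\beta\xi\sigma+\Big(\beta-\frac{\beta_1\rho}{y_1}\Big)\xi^2
 +\frac{\beta_1w}{y_1}\xi r+H(r)\notag\\
 &\ge\hf(\sigma-\beta\xi)^2
 +\beta\xi^2\Big(1-\frac\rho{y_1}-\frac{3\beta}4\Big)+\frac K4r_-^2 .
 \label{case1}
\end{align}
The last bracket is at least $\frac14(1-\rho/y_1)\ge\frac14\max\{\beta,\xi/y_1\}$.

\emph{Case 2: $\xi<0$ and $\omega\le0$.} Since
$\beta_2\xi(\xi-\sigma)\ge-\sigma^2/8$, we have $G\ge\frac38\sigma^2+H(r)$.

\emph{Case 3: $\xi,\eta_2,\eta_3<0$.} Here $r\le\delta$, and $-m=S+\omega$ with
$S=\zeta(w-\Pi)>0$. We have $w-\rho=(w-\Pi)+\zeta\Pi+r$ and
$\Pi\omega\le\Pi(1-\sqrt\Pi)^2\le\frac14(w-\Pi)^2$. Therefore
\[
 \beta_1|\xi|\omega\le(w-\rho)\zeta\omega\le S\omega+\tfrac14S^2+|r|\omega
 \le\tfrac13m^2+|rm| .
\]
Hence
$G\ge\frac38\sigma^2-\frac13m^2-|rm|+\frac K2r^2\ge\frac1{48}\sigma^2+r^2$.

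In these three cases we have shown that
\begin{equation}\label{margin}
 G\gtrsim\sigma^2+r_-^2 .
\end{equation}
In particular, $G>0$ when $u=0$.

For $t\ge\lambda_1$ the function $G$ is symmetric. We may take $y_1$ to be the
largest entry, and then no other case occurs. If in addition $u<0$, then
$\xi>0$, and \eqref{case1} gives
\[
 G-\frac c2u^2\ge\frac\beta2u^2+\beta(2-\xi)|u|
 +\beta\xi^2\Big(1-\frac\rho{1+\xi}-\frac{3\delta}8\Big).
\]
This is clearly positive for $\xi\le2$. For $\xi>2$ the last bracket is at
least $\frac58$, and the first two terms add up to at least
$-\frac\beta2\xi^2$. The lemma is thus proved for $t\ge\lambda_1$.

\emph{Case 4: $t<\lambda_1$, $\xi<0$, $\eta_2,\eta_3>0$ and $u\ge0$.} Put
$\eta=\sqrt\omega$, so that $-\xi\ge\eta_2+\eta_3\ge2\eta$. We show that $G>0$.

Suppose first that $\chi\le1/c$, so that $N=I$. We keep $A=t\diag(y)$ fixed and
increase $t$. The conditions $\xi<0$ and $u\ge0$ persist. We have
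$t^2G=W_1(A)-q_t(A)+\frac c2(\lambda_1+2t-\Tr A)^2$. By \eqref{Phid} and
\eqref{gam},
\[
 t^{-2}(t^2G)^{\displaystyle\cdot}
 =\theta\delta\omega+\gamma\xi(\eta_2+\eta_3+\omega)+\dot\beta\xi\omega
 \le(\theta\delta-4\gamma)\omega<0 .
\]
So $t^2G$ decreases strictly until $\omega=0$ or $t=\lambda_1$. At that moment
it is nonnegative by what we have already proved.

Suppose now that $\chi\ge1/c$, and let $e=w-1$ and $s=\eta-\frac45e$. By
\eqref{G} and Lemma~\ref{lem:par}(c),
\[
 G\ge\hf\sigma^2+H(r)+w\zeta(2\beta_2\eta-\beta_1\eta^2)
 \ge\hf\sigma^2+H(r)-w\beta_1\zeta\eta s .
\]
The first inequality is strict, because $\delta>0$ and $\beta_2>0$. So we may
assume $s>0$. Using $\Pi\ge(1+\eta)^2$ and $\eta\le w\zeta/2$, we get
\[
 m=\zeta(\Pi-w)-\eta^2\ge\zeta\big(\tfrac32\eta-e+\eta(\eta-\hf e)\big)
 \ge\zeta\big(\tfrac32s+\tfrac15ew\big).
\]
Hence $m^2\ge\frac65\zeta^2ews$, and
$w\beta_1\zeta\eta s\le\hf\zeta^2ews\le\frac5{12}m^2$. On the other hand,
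$\sigma=m+r$ with $m>0$, so
$\hf\sigma^2+H(r)\ge\frac{K}{2(K+1)}m^2>\frac5{12}m^2$. \qed

\subsection{Proof of Lemma~\ref{lem:K}}
For $v_1\ge v_2\ge v_3\ge0$ let
\[
 \Delta(v)=w+2-(v_1+v_2+v_3),\qquad z(v)=2-v_2-v_3 .
\]
Let $\CC$ be the compact convex set of ordered vectors $v\ge0$ with
$\Delta\ge\Lambda(z)$, where
\[
 \Lambda(z)=\begin{cases}
 \hf z^2(z-\frac52\delta)_+&\text{in the spherical stage},\\
 c_0(z-\frac32\delta)_+^3&\text{on the transition interval},\\
 0&\text{beyond it},
 \end{cases}
\]
and $c_0>0$ is a small absolute constant. Recall that $v'$ is weakly majorized
by $v$ if $v_1'+\dots+v_j'\le v_1+\dots+v_j$ for $j=1,2,3$. We define $\CK_t$
as the set of all $A$ such that the singular values of $B=AN/t$ are weakly
majorized by some $v\in\CC$. The partial sums of the singular values are norms,
so $\CK_t$ is compact and convex. It contains $F$, because $(w,1,1)\in\CC$.

\medskip\noindent
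\textbf{The set $\CK_t$ contains the matrices \eqref{balls}.}
Let $\psi_t(A)=\frac c2t^2b^2$ with $b>0$, and let $v$ be the singular values
of $B$. Those of $(A+R)N/t$ are weakly majorized by $(v_1+b,v_2,v_3)$. So it
suffices to show that $\Delta:=u-b\ge\Lambda(z)$, where $z=z(v)$. By
Lemma~\ref{lem:gap} and \eqref{red},
\begin{equation}\label{GD}
 \Delta\ge0,\qquad G(y)\le\frac c2(u^2-b^2)\le u\Delta
\end{equation}
for some permutation $y$ of $v$. Beyond the transition interval this is all we
need. In the other two ranges we may assume $z>0$. Since $v_1=w+z-u$,
\begin{equation}\label{det}
 \rho+r\le\Big(1+\frac{z-u}w\Big)\Big(1-\frac z2\Big)^2
 \le1-\frac{z^2(3-z)}4-\frac uw\Big(1-\frac z2\Big)^2 .
\end{equation}

\emph{Spherical stage, $z>\frac52\delta$.} We take $y=v$. Here
$g=\beta(\hf(|B|^2-3)+r)$ and $g+H(r)<0$. If $r<0$, then
$|B|^2\ge3(\rho+r)$, so $Kr_-^2\le\delta(\frac32\delta+\frac52r_-)$. Thus
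$r_-\le\delta/40$. Now \eqref{det} gives $z(3-z)\le1.64$, and since $z\le2$ we
get $z\le0.72$. Using \eqref{det} again,
\[
 \sigma\Big(1-\frac z2\Big)^2+r_-
 \ge\frac{z^2(3-z)}4-\delta z\Big(1-\frac z4\Big)
 \ge\Big(\frac34z^2-\delta z\Big)\Big(1-\frac z2\Big)^2 .
\]
The last step holds because
$(\frac34-\frac\delta z)(1-\frac z4)\ge\frac14$. Hence
$\sigma+\frac52r_-\ge\frac34z^2-\delta z>0$. It follows that
$u\le\frac{17}{16}\delta$, that $0<\xi=z-u<z$, and that
\[
 (\sigma-\beta\xi)+\tfrac52r_-\ge\tfrac34z(z-2\delta).
\]
By \eqref{case1}, \eqref{GD} and the Cauchy--Schwarz inequality,
\[
 \tfrac9{16}z^2(z-2\delta)^2\le\big(1+\tfrac{25}{2K}\big)\,2G
 \le\big(1+\tfrac{25}{2K}\big)\tfrac{17}8\,\delta\Delta .
\]
Since $(z-2\delta)^2\ge2\delta(z-\frac52\delta)$, we obtain
$\Delta\ge\Lambda(z)$.

\emph{Transition interval, $z>\frac32\delta$.} Here all $v_i=1+O(z)$ and
$\nu\le\beta(w-1)=O(\epsilon\delta^2)$. If $y_1=v_j$ and $\{j,l\}=\{2,3\}$,
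then, because $\nu_1\ge\nu$,
\[
 G(y)-G(v)=(v_1-v_j)(\nu_1-\nu v_l)\ge-O(\epsilon\delta z^3).
\]
From now on $\xi=v_1-w$. The vector $v$ is not in Case~4, since $z>0$. So
\eqref{case1} and \eqref{margin} give
$G(v)\gtrsim\sigma^2+r_-^2+\delta\xi_+^3$. As $z=\xi+\delta-\sigma$, we have
$\xi_++|\sigma|\ge z/3$. For small $\epsilon$, \eqref{GD} therefore yields
\[
 (\delta+|\sigma|)\Delta\ge G(y)\gtrsim\sigma^2+r_-^2+\delta z^3 .
\]
If $|\sigma|\le\delta$, then $\Delta\gtrsim z^3$. Otherwise \eqref{det} gives
$z^2\le4(|\sigma|+r_-)$, and $\Delta\gtrsim z^2\gtrsim z^3$. This fixes $c_0$.

\medskip\noindent
\textbf{The inequality $\Phi\le0$ holds on $\CK_t$.}
Consider first the cylindrical stage with $n\ge0$. Then
$\dot\beta=\dot\nu=0$ and $\gamma=\theta\delta/w$. Let $y_1=|Be_1|\le w+2$.
Write $B$ as an orthogonal matrix times an upper triangular one with
nonnegative diagonal. The triangular factor has first entry $y_1$ and trace at
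most $w+2$. Hence $\det B\le\frac14y_1(w+2-y_1)^2$. Also $\Tr B\le w+2$,
$B_{11}\le y_1$ and $|Be_1-we_1|\ge|y_1-w|$. By \eqref{Phic}, $\Phi(B)$ is at
most the value of \eqref{Phid} at $\xi=y_1-w\le2$, $\eta_2=\eta_3=-\xi/2$. This
value is
\begin{equation}\label{face}
 \xi^2\Big(\frac{\theta\delta}4-\gamma\Big(1-\frac\xi4\Big)-\frac{n_+}w\Big)
 \le\xi^2\Big(\frac{\theta\delta}4-\frac\gamma2-\frac{n_+}w\Big),
\end{equation}
which is nonpositive by Lemma~\ref{lem:par}(d).

In all other cases the coefficients in \eqref{Phis} and \eqref{Phic} are
nonnegative. So we may assume that $B=\diag(y)$ with $y\ge0$, and $\Phi$ is
nondecreasing in each $y_i$. A vector weakly majorized by $v\in\CC$ can be
increased to one that is still weakly majorized by $v$ and has the same sum
\cite[5.A.9]{MO}. The new vector has the same $\Delta$ as $v$ and no larger
$z$. Hence we may assume that $y$ is a permutation of some $v\in\CC$, with
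$u=\Delta$.

\emph{Beyond the transition interval, $n<0$.} By monotonicity we may take
$u=0$. In \eqref{Phid} the coefficient of $\omega$ is
$\theta\delta+\gamma\xi\ge n_->0$, and $\omega\le\xi^2/4$. So $\Phi$ is bounded
by \eqref{face}, which is nonpositive by \eqref{gam}.

\emph{Transition interval.} Let $\ell=|(\xi,\eta_2,\eta_3)|$ and
$s=-(\eta_2+\eta_3)$, so that $-w\le s\le z\le2$ and $\xi=s-\Delta$. By
\eqref{Phid} and \eqref{gam},
$\Phi=\Phi_0+O(\epsilon)(\Delta+\delta\ell^2+\ell^3)$, where
\begin{align*}
 \Phi_0&=-2c\Delta+\delta\omega+\frac\delta2\,\xi(\omega-s)\\
 &=-\Big(2c+\frac\delta2(\Pi-1)\Big)\Delta
 -\frac\delta8\Big((2+s)(\eta_2-\eta_3)^2+(2-s)s^2\Big).
\end{align*}
The coefficient of $-\Delta$ is at least $\hf$. If $s>\frac74$, then
$\Delta\ge\Lambda(z)\gtrsim1$. So for all $s$ we have
$-\Phi_0\gtrsim\Delta+\delta\ell^2$. Next, $v_1=w+z-\Delta$ and
$v_3\ge2-z-v_1$, while $z\le\frac32\delta+(\Delta/c_0)^{1/3}$. Hence
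$\ell\lesssim\delta+\Delta^{1/3}$, and so $\ell^3\lesssim\Delta+\delta\ell^2$.
For small $\epsilon$ we conclude that $\Phi\le0$.

\emph{Spherical stage.} We take $y=v$. The function \eqref{Phis} equals
\[
 (1-\kappa)\big(-2\Delta+\hf\Delta^2+\xi\omega\big)+\kappa(\det B-1).
\]
Since $0\le\Delta\le3$ and $\det B\le1$, this is nonpositive if
$\xi\omega\le0$. Otherwise $\eta_2,\eta_3<0<\xi=z-\Delta$. Then
$\omega\le z^2/4$ and $\det B-1\le-z^2(3-z)/4$, and the expression is at most
\[
 -(1-\kappa)\Big(2-\frac z2+\frac{z^2}4\Big)\Delta+\frac{z^2(z-3\kappa)}4
 \le-\frac74(1-\kappa)\Delta+\frac{z^2(z-3\kappa)}4 .
\]
If $z\le3\kappa$, we are done. If $z>3\kappa$, then $1-\kappa>\frac13$, and
$\Delta\ge\hf z^2(z-3\kappa)$ because $3\kappa\ge\frac52\delta$. Since
$\frac7{24}>\frac14$, the expression is negative. \qed

\end{document}
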